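\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LG}{\operatorname{LG}}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Beyond projective spaces and hyperquadrics]{Beyond projective spaces and hyperquadrics:\\ twisted symmetric tensors and five exceptional Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

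\maketitle

\section{Introduction}

A projective manifold with a sufficiently positive tangent bundle is a projective space or a hyperquadric. This is the content of theorems of Mori \cite{Mor79}, Wahl \cite{Wah83}, Andreatta--Wi\'sniewski \cite{AW01} and Araujo--Druel--Kov\'acs \cite{ADK08}. Druel and Paris \cite{DP13} showed that one nonzero section of $T_X^{\otimes r}\otimes L^{-k}$, with $L$ ample and $k\ge r\ge1$, is enough. This paper is about the manifolds that come next, when $k$ is allowed to be smaller than $r$.

Every Fano manifold of large index has such a tensor, namely a generator of $\det T_X\otimes\omega_X$. We therefore consider symmetric tensors. Following Shao \cite{Sha20}, set
$$\alpha(X,L)=\sup\{k/r \mid r\ge 1,\ H^0(X,S^rT_X\otimes L^{-k})\neq0\}.$$
This number is positive exactly when $T_X$ is big. It was computed for Hermitian symmetric spaces in \cite{Sha20}, and for all rational homogeneous spaces of Picard number one by Fu and Liu \cite{FL22}. For general Fano manifolds, the method of \cite{HLS20,HL21,FL22} requires the dual of the variety of minimal rational tangents to be a hypersurface. Our main result makes no such assumption. We write $Q_n$ for the smooth quadric of dimension $n$.

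\begin{thma}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and Picard number one, and let $L$ be an ample line bundle on $X$. Assume that $H^0(X,S^rT_X\otimes L^{-k})\ne0$ for some integers with $2k>r\ge1$. Then $L$ generates $\operatorname{Pic}(X)$, and one of the following holds.
\begin{enumerate}
\item $X\simeq\bP^n$ or $X\simeq Q_n$, and $\alpha(X,L)=1$.
\item $X$ is covered by rational curves of $L$-degree one, and $H^0(X,S^3T_X\otimes L^{-2})$ is spanned by one nonzero tensor $F$. For all $r',k'\ge1$, every section of $S^{r'}T_X\otimes L^{-k'}$ is divisible by $F^{\lceil k'/2\rceil}$. In particular $\alpha(X,L)=2/3$.
\end{enumerate}
\end{thma}

\begin{thmb}
In case \textup{(2)} of Theorem A, assume that $L$ is very ample or, more generally, that $|L|$ defines a generically finite map and $h^0(X,L)\ge n+2$. Then $X$ is one of the following:
\begin{itemize}
\item the smooth hyperplane section of $\Gr(2,5)$, of dimension $5$;
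\item the Lagrangian Grassmannian $\LG(3,6)$, of dimension $6$;
\item the Grassmannian $\Gr(3,6)$, of dimension $9$;
\item the spinor variety $\mathbb S_6$, of dimension $15$;
\item the Freudenthal variety $E_7/P_7$, of dimension $27$.
\end{itemize}
Conversely, these five varieties belong to case \textup{(2)}.
\end{thmb}

Thus a submanifold of projective space with Picard number one, dimension at least two and $\alpha>1/2$ is a linear space, a quadric, or isomorphic to one of five varieties. The bound is optimal: $\alpha=1/2$ for all $\Gr(2,m)$ with $m\ge5$, and for the adjoint varieties of Picard number one other than projective spaces \cite{Sha20,FL22}. We expect that the hypothesis on $|L|$ in Theorem B is unnecessary, but we have not been able to remove it.

Wahl's theorem says that derivations of negative degree on a section ring occur only over projective spaces. Differential operators of negative degree force $T_X$ to be big \cite{Hsi15,Mal20}, and they exist over many varieties. We obtain the following version of Wahl's theorem for operators of any order.

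\begin{thmc}
Let $X$ be a smooth complex projective variety of Picard number one, and let $L$ be ample. If the ring $\bigoplus_{m\ge0}H^0(X,L^m)$ has a nonzero homogeneous differential operator of order $r$ and degree less than $-r/2$, then $(X,L)\simeq(\bP^n,\sO(1))$.
\end{thmc}

This is sharp as well. The operators $x_i\sum_j\partial_j^2-(2\sum_jx_j\partial_j+n)\partial_i$ have order $2$ and degree $-1$, and they act on the cone $\sum x_j^2=0$ over $Q_n$.

Theorem A fails in higher Picard number, since the Hirzebruch surface $\mathbf F_m$ has a polarization with $\alpha\ge m/(m+1)$. However, it is deduced from a dichotomy valid in every Picard number (Theorem \ref{thm:main}), whose proof runs as follows. The given tensor is a function on $T^*X$ with values in $L^{-k}$, and it vanishes on every complete curve in $T^*X$. If the rational curves in $T^*X$ sweep out a divisor, this divisor has degree at most $3$ on the fibers (Proposition \ref{prop:divisor}). This step, and the use of the theorems of Zak and Mok in Theorem B, follow the ideas of \cite{FL22}.

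The new part is the case where there is no such divisor. Let $\Delta$ be the locus swept out by the rational curves of $L$-degree one in $T^*X$. We show that every curve of tautological degree one in the projectivized cotangent bundle that lies over a conic through a general point is contained in $\Delta$ (Lemma \ref{lem:one}). Here we adapt a dimension count of Kebekus--Peternell--Sommese--Wi\'sniewski \cite{KPSW00} for contact manifolds. We then show that suitable secant lines of a fiber of $\Delta$ are limits of such curves (Proposition \ref{prop:secant}). This forces the variety of minimal rational tangents to be linear.

We work over $\bC$, and $\bP(V)$ denotes the space of lines in $V$.

\section{Proofs}

\subsection{The examples}
We begin with the varieties that appear in the statements.

\begin{lemma}\label{lem:PQ}
Let $X$ be $\bP^n$ or $Q_n$, with $n\ge2$. Then $\alpha(X,\sO(1))=1$.
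\end{lemma}

\begin{proof}
The bundles $T_{\bP^n}(-1)$ and $S^2T_{Q_n}(-2)$ have nonzero sections. For $k>r$, the bundle $S^rT_X(-k)$ has none. On $\bP^n$ this follows from the $r$-th symmetric power of the Euler sequence, and on $Q_n$ from the semistability of $T_{Q_n}$.
\end{proof}

The next lemma is in \cite{Sha20} for the four homogeneous varieties. See \cite{Liu22} for compactifications of vector groups in general.

\begin{lemma}\label{lem:five}
Each variety $X$ listed in Theorem B satisfies $H^0(X,S^3T_X(-2))\ne0$.
\end{lemma}

\begin{proof}
In each case $X$ is an equivariant compactification of a vector group $V$, with boundary a prime divisor $\Theta\in|\sO(1)|$. The lines through the origin are the curves $t\mapsto tv$, with $v$ in a cone $\hat\cC\subset V$. For the homogeneous varieties, $\hat\cC$ is the cone over a Severi variety. For the hyperplane section of $\Gr(2,5)$, take for $V$ the $2\times3$ matrices $A$ with $A_{11}=A_{22}$. Then $\hat\cC$ consists of those of rank at most one, and it is the cone over a smooth cubic scroll. In all cases the dual variety is a cubic hypersurface, with equation $F\in S^3V$. We regard $F$ as a section of $S^3T_X$.

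Let $v\in\hat\cC$ be general, let $f(t)=tv$, and let $T\subset V$ be the tangent space of $\hat\cC$ at $v$. Along $T^\perp$, the polynomial $F$ vanishes and its differential is proportional to $v$. Hence $F$ lies in the ideal $(v)+(T)^2$. Deforming and reparametrizing $f$ shows that $tw$, for $w\in T$, and $t^2v$ are regular sections of $f^*T_X$. So $f^*F$ vanishes to order at least $2$ at $\infty$. A general line is a translate of such an $f$, and it meets $\Theta$ transversally at a general point. Therefore $F$ vanishes twice along $\Theta$.
\end{proof}

\subsection{Tools}
The following notation is in force up to Theorem \ref{thm:main}.

\begin{notation}\label{not:main}
Let $X$ be a smooth projective variety of dimension $n\ge2$, of any Picard number. Let $L$ be ample, and fix
$$0\ne s\in H^0(X,S^rT_X\otimes L^{-k}),\qquad 2k>r\ge1.$$
Let $p\colon Z=\bP(T^*X)\to X$ be the projection, and let $\zeta$ be the tautological class, so that $p_*\sO_Z(\zeta)=T_X$. We view $s$ as a section of $\sO_Z(r\zeta)\otimes p^*L^{-k}$, or as a twisted function on $T^*X$. We write $\omega$ for the symplectic form of $T^*X$.

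Degrees of curves in $X$ are taken with respect to $L$. A \emph{line} is a rational curve of degree one. By Miyaoka's theorem \cite{Miy87}, $X$ is uniruled. Let $\ell$ be the least degree of a free rational curve, and put $e=\max(2,\ell)$.

An \emph{$m$-lift} of $f\colon\bP^1\to X$ is a nonzero section $\eta$ of $f^*\Omega^1_X\otimes\sO_{\bP^1}(m)$. If $\eta$ has no zero, it defines a curve $[\eta]\colon\bP^1\to Z$ of $\zeta$-degree $m$. Let $P_m(d)$ be the reduced scheme of pairs $(f,\eta)$, where $f$ is free, of degree $d$ and birational onto its image, and $\eta$ is an $m$-lift of $f$. It is of finite type, and its irreducible components are stable under reparametrization.
\end{notation}

If $f$ is free, the summands of $f^*\Omega^1_X$ have nonpositive degrees. So a curve in $Z$ lying over $f$ has nonnegative $\zeta$-degree, and a $0$-lift of $f$ has no zero and is determined by its value at one point. Let $\Delta\subset Z$ be the closure of the union of the curves $[\xi]$ with $(f,\xi)\in P_0(1)$. It is empty if $\ell\ge2$.

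For $(f,\eta)\in P_m(d)$, the section $s(\eta)$ belongs to $H^0(\bP^1,\sO(rm-kd))$. Hence
\begin{equation}\label{eq:vanish}
s(\eta)=0\quad\text{if } m=0,\ \text{ or if } m=1\text{ and }d\ge2.
\end{equation}

We fix a dense open set $X^\circ\subset X$ with two properties. Every rational curve of degree at most $e$ meeting $X^\circ$ is free \cite[II.3.11]{Kol96}. Every component of $P_0(e)$ or $P_1(e)$ containing a curve that meets $X^\circ$ dominates $X$.

We shall use the following standard estimate. Consider a vector bundle with Euler characteristic $\chi$ on the fibers of a flat proper family of curves over a smooth base $B$. Its cohomology is locally computed by a two-term complex of vector bundles on $B$. So every component of the space of pairs $(b,\eta)$, with $\eta$ a section over the fiber at $b$, has dimension at least $\dim B+\chi$. Free maps of anticanonical degree $\delta$ depend on $\delta+n$ parameters, or on $\delta$ parameters if $f(0)$ is fixed, and $\chi(f^*\Omega^1_X(1))=2n-\delta$. Thus, at every point,
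\begin{equation}\label{eq:dim}
\dim P_1(d)\ge3n,\qquad \dim\big(P_1(d)\cap\{f(0)=x\}\big)\ge2n.
\end{equation}

Let $(f_u,\eta_u)$ be a family in $P_m(d)$ with $m\le1$, and let $t$ be the coordinate on $\bP^1$. The contraction $\eta(df)$ is a section of $\Omega^1_{\bP^1}(m)$, so it vanishes. The contraction $h=\eta(\partial_uf)$ is a section of $\sO_{\bP^1}(m)$. In local coordinates this gives
\begin{equation}\label{eq:iso}
\eta(\partial_tf)=0,\qquad \partial_th=(\partial_t\eta)(\partial_uf)-(\partial_u\eta)(\partial_tf).
\end{equation}
For $m=0$ the function $h$ is constant in $t$. The second identity then says that $\omega(\partial_t\eta,\partial_u\eta)=0$, where $\eta$ is regarded as a map to $T^*X$.

\begin{lemma}\label{lem:isotropic}
Let $P\subset P_m(d)$ be an irreducible locally closed subvariety.
\begin{enumerate}
\item If $m=0$, the pairs $(\eta(0),\eta(\infty))\in T^*X\times T^*X$ form a set of dimension at most $2n$.
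\item Let $m=1$. If the lifts in $P$ have no zero and $[\eta(0)]\in Z$ is constant on $P$, then the points $[\eta(\infty)]\in Z$ form a set of dimension at most $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $h(0)=h(\infty)$, the two pull-backs to $P$ of the Liouville form agree. So the set is isotropic for the symplectic form $(\omega,-\omega)$.

(2) Here $\partial_uf(0)=0$, and $\partial_u\eta(0)$ is proportional to $\eta(0)$. By \eqref{eq:iso}, $h$ vanishes twice at $0$, so $h=0$. Thus the contact form of $Z$ vanishes on the set, and $\dim Z=2n-1$.
\end{proof}

The next lemma is a variant of Mori's bend-and-break.

\begin{lemma}\label{lem:break}
Let $m\le1$, and let $z,z'\in Z$ lie over distinct points $x,x'\in X^\circ$. Let $(f_u,\eta_u)$ be an irreducible one-parameter family in $P_m(e)$ such that $\eta_u$ has no zero, $[\eta_u(0)]=z$ and $[\eta_u(\infty)]=z'$. If the curves $f_u(\bP^1)$ sweep out a surface, then $z\in\Delta$ or $z'\in\Delta$.
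\end{lemma}

\begin{proof}
After a finite base change, the family extends to a morphism $g\colon S\to Z$. Here $S$ is a smooth projective surface fibered over a curve, with reduced trees of rational curves as fibers, and with two sections $\sigma,\sigma'$ mapped to $z,z'$. Put $f=p\circ g$. For a fiber $T$, let $T_x$ be the connected component of $T\cap f^{-1}(x)$ meeting $\sigma$, and define $T_{x'}$ in the same way using $\sigma'$.

We claim that some fiber $T$ has two distinct components $A,A'$, not contracted by $f$, that meet $T_x$ and $T_{x'}$ respectively. Otherwise, in every fiber, $T_x$ and $T_{x'}$ are points of, or tails attached to, one and the same component. Blow down these tails. The map $f$ descends, and now $\sigma$ and $\sigma'$ meet the same component of every fiber. So $\sigma-\sigma'$ is numerically a multiple of a fiber. The multiple is zero, because $f^*L\cdot\sigma=f^*L\cdot\sigma'=0$. Hence $\sigma^2=\sigma\cdot\sigma'=0$. Since $(f^*L)^2>0$, this contradicts the Hodge index theorem, and the claim follows.

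The curves $f(A)$ and $f(A')$ meet $X^\circ$, so they are free and $2\ell\le e$. Therefore $\ell=1$ and $e=2$. The curves $A$ and $A'$ map birationally onto lines, and $f$ contracts all other components of $T$. It follows that $\zeta$ has nonnegative degree on each component of $T$. The total degree is $m\le1$, so $\zeta$ has degree zero on one of $T_x\cup A$ and $T_{x'}\cup A'$, say on the first. Since $\zeta$ is $p$-ample, $g(T_x)=\{z\}$. Thus $z\in g(A)\subset\Delta$.
\end{proof}

Finally we recall some facts about minimal rational curves. Let $H$ be a dominating family of rational curves of degree $\ell$, and let $x\in X$ be general. The members $f$ of $H$ with $f(0)=x$, up to reparametrization, form a smooth projective variety $H_x$, possibly disconnected.
\begin{enumerate}
\item[(a)] Every such $f$ has $f'(0)\ne0$. The tangent map $\tau\colon H_x\to\bP(T_xX)$ is finite \cite{Keb02}, and it is the normalization of its image $\cC_x$ \cite{HM04}.
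\item[(b)] The differential of $f\mapsto f'(0)$ is the evaluation $H^0(f^*T_X(-1))\to T_xX$. The annihilator of its image consists of zero and the values at $0$ of the $0$-lifts of $f$. So the dual variety of any component of $\cC_x$ consists of classes of such values. If $\tau$ embeds each component of $H_x$, all such classes arise in this way.
\item[(c)] If all components of $\cC_x$ are linear, they are pairwise disjoint (\cite{Hwa07}, \cite[Lemma 2.8]{ADK08}). If $\cC_x$ is a single linear space, then a dense open subset of $X$ is a $\bP^j$-bundle for some $j\ge1$ (\cite{Ara06}, \cite[Theorem 2.6]{ADK08}).
\end{enumerate}

\subsection{Uniruled divisors in the cotangent bundle}
For the divisor swept out by the duals of the $\cC_x$, estimates of the following kind are found in \cite[Section 3]{FL22}. We need them for arbitrary families of $0$-lifts.

\begin{prop}\label{prop:divisor}
Assume that the curves $[\xi]$ of a component of $P_0(d)$ sweep out a prime divisor $D\subset Z$. Let $a$ be the degree of $D$ on the fibers of $p$, and let $b=-D\cdot[\xi]$. Then every nonzero section of $S^{r'}T_X\otimes L^{-k'}$ vanishes along $D$ to an order $\mu$ with $\mu b\ge k'd$. Moreover
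$$1\le b\le2\qquad\text{and}\qquad 1\le ad<2b.$$
In particular $a\le3$, and if $a\ge2$ then $d=1$ and $b=2$.
\end{prop}

\begin{proof}
Write the divisor of the section as $\mu D+D'$, where $D'$ does not contain $D$. A general curve $[\xi]$ is not contained in $D'$, so $0\le D'\cdot[\xi]=\mu b-k'd$. Applied to $s$, this gives $b\ge1$. Hence $D$ is not the pull-back of a divisor on $X$, since the curves $f$ are free, and so $a\ge1$. For $s$ we also have $\mu a\le r$. Therefore $akd\le a\mu b\le rb<2kb$.

Let $\hat D$ be the preimage of $D$ in the complement of the zero section of $T^*X$. The conormal map, followed by $\omega^{-1}$, gives
$$\sO(-\hat D)|_{\hat D}\longrightarrow\Omega^1_{T^*X}|_{\hat D}\simeq T_{T^*X}|_{\hat D}.$$
At a smooth point of $\hat D$, its image is the $\omega$-orthogonal of the tangent space. At a general point, this tangent space is spanned by the vectors $\partial_u\xi$. So by \eqref{eq:iso} a general curve $\xi(\bP^1)$ is tangent to the image. We obtain a nonzero derivation of this curve with values in $\sO(\hat D)$. It lifts to the normalization by Seidenberg's theorem \cite[Proposition 4.5]{ADK08}. In other words, the pull-back of the map above factors as
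\begin{equation}\label{eq:char}
\xi^*\sO(-\hat D)=\sO_{\bP^1}(b)\longrightarrow T_{\bP^1}\xrightarrow{\ d\xi\ }\xi^*T_{T^*X},
\end{equation}
where the first arrow is nonzero. Hence $b\le2$.
\end{proof}

\subsection{Conics and secant lines}
Throughout this subsection we assume:
\begin{equation}\tag{$*$}
\text{no component of $P_0(d)$ with $d\le e$ sweeps out a divisor in $Z$.}
\end{equation}

\begin{lemma}\label{lem:zero}
If $(f,\xi)\in P_0(e)$ and $f(0)\in X^\circ$, then $[\xi(0)]\in\Delta$. In particular, no such pair exists if $\ell\ge2$.
\end{lemma}

\begin{proof}
Let $P$ be a component of $P_0(e)$ dominating $X$, and suppose that $[\xi(0)]\notin\Delta$ for a general point of $P$. Then $[\xi(\infty)]\notin\Delta$ as well. By Lemma \ref{lem:break}, the curve $f(\bP^1)$ is constant on each component of a general fiber of $P\to T^*X\times T^*X$. On such a component, $f$ varies only by reparametrizations fixing $0$ and $\infty$, and $\xi$ is determined by $f$. Lemma \ref{lem:isotropic} now gives $\dim P\le2n+1$.

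Let $(f_0,\xi_0)$ be a general point of $P$. It lies on no other component of $P_0(e)$. Put $x=f_0(0)$ and $v=f_0'(0)\ne0$. Then $P_x=P\cap\{f(0)=x\}$ has dimension at most $n+1$ at $(f_0,\xi_0)$.

Let $Q$ be the space of quadruples $(f,\eta,\varepsilon,\beta)$, where $(f,\eta)\in P_1(e)$, $f(0)=x$, $f'(0)\ne0$, $\varepsilon\in\bC$ and $\beta\in f'(0)^\perp\subset T_x^*X$, subject to
$$\eta(0)=\varepsilon\beta.$$
By \eqref{eq:iso}, $\eta(0)$ always lies in $f'(0)^\perp$, so this imposes $n-1$ equations. By \eqref{eq:dim}, every component of $Q$ has dimension at least $2n+1$.

Where $\varepsilon=0$, we have $\eta=t\xi$ for a $0$-lift $\xi$, and $\beta$ is arbitrary. So for every $\beta\in v^\perp$, the locus $\varepsilon=0$ has dimension $\dim P_x+n-1\le2n$ at $(f_0,t\xi_0,0,\beta)$. This has two consequences. First, $\dim P_x=n+1$. Second, this point is a limit of points of $Q$ with $\varepsilon\ne0$. At the latter points $s_x(\beta)=0$ by \eqref{eq:vanish}. Hence $s_x$ vanishes on $v^\perp$, that is, $v$ divides $s_x\in S^rT_xX$.

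Near a general point of $X$, the linear factors of $s$ define finitely many holomorphic line fields. We have shown that the curves of $P$ are integral curves of these fields. So only finitely many of them pass through $x$, and the maps $f$ occurring in $P_x$ depend on two parameters. As $\dim P_x=n+1$, the values $\xi(0)$ fill a set of dimension at least $n-1$ in $T_x^*X$. By \eqref{eq:vanish} they do not fill $T_x^*X$. So $P$ sweeps out a divisor in $Z$, contrary to $(*)$.
\end{proof}

For the rest of this subsection we assume $\ell=1$, so that $e=2$.

\begin{lemma}\label{lem:one}
Let $f\colon\bP^1\to X$ have degree $2$, with $f(0)\in X^\circ$, and let $\eta$ be a $1$-lift of $f$ with $\eta(0)\ne0$. Then $[\eta(0)]\in\Delta$.
\end{lemma}

\begin{proof}
If $f$ is a double cover of a line, the summands of $f^*\Omega^1_X$ have even degrees. Then $\eta$ takes values in the trivial summands, and the claim is clear. So it suffices to treat a general point $(f,\eta)$ of a component $P$ of $P_1(2)$ dominating $X$. By reparametrization, it is equivalent to prove $[\eta(\infty)]\in\Delta$.

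If $\eta$ has a zero, it is the product of a linear form and a $0$-lift, and Lemma \ref{lem:zero} applies. Otherwise consider the rational map $P\dashrightarrow Z\times Z$ given by $([\eta(0)],[\eta(\infty)])$. By \eqref{eq:vanish}, its first coordinate lies in the divisor $\{s=0\}$. By Lemma \ref{lem:isotropic}, its image has dimension at most $(2n-2)+(n-1)$. By \eqref{eq:dim}, the fiber through $(f,\eta)$ has a component of dimension at least $3$ through that point.

If the curve $f(\bP^1)$ varies on this component, we conclude by Lemma \ref{lem:break}. If not, $f$ depends on at most one parameter there. Then the sections $\eta'$ of $f^*\Omega^1_X(1)$ with $\eta'(0)\in\bC\eta(0)$ and $\eta'(\infty)\in\bC\eta(\infty)$ form a vector space of dimension at least $2$. A nonzero one vanishes at $0$, so it equals $t\xi$ for a $0$-lift $\xi$. Then $[\eta(\infty)]=[\xi(\infty)]$, which lies in $\Delta$ by Lemma \ref{lem:zero}.
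\end{proof}

Fix a general point $x\in X$. By $(*)$ and \eqref{eq:vanish}, every component $W$ of the fiber $\Delta_x$ has codimension $c\ge2$ in $Z_x=\bP(T_x^*X)$. For a smooth point $\xi\in W$, let $\Pi_\xi\subset\bP(T_xX)$ be the space of hyperplanes tangent to $W$ at $\xi$. It is linear of dimension $c-1$. We use the same letter for a nonzero vector and its class.

\begin{lemma}\label{lem:conormal}
Let $\xi$ be a general point of $W$. The tangent directions at $x$ of the lines having a $0$-lift through $\xi$ are exactly the points of $\Pi_\xi$.
\end{lemma}

\begin{proof}
Let $K$ be the disjoint union of the $H_x$, over all dominating families $H$ of lines. Let $I\subset K\times Z_x$ be the closed set of pairs $(f,[\xi(0)])$, with $\xi$ a $0$-lift of $f$. Its image in $Z_x$ is $\Delta_x$. The $0$-lifts correspond to the $1$-lifts $\eta$ with $\eta(0)=0$, and this is $n-1$ equations by \eqref{eq:iso}. Use \eqref{eq:dim}, and subtract two parameters for reparametrization and one for scaling. We find that every component of $I$ has dimension at least $n-2$.

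For a family of $0$-lifts with $f_u(0)=x$, identity \eqref{eq:iso} gives $(\partial_u\xi(0))(f'(0))=0$. So the finite map $(\tau,\mathrm{id})$ sends each component of $I$ dominating $W$ into the conormal variety of $W$. The latter is irreducible of dimension $n-2$, so the component maps onto it.
\end{proof}

The following is the key step.

\begin{prop}\label{prop:secant}
Let $W_1,W_2$ be components of $\Delta_x$, possibly equal, and let $(\xi_1,\xi_2)\in W_1\times W_2$ be general. Assume that $\Pi_{\xi_1}\not\subset\xi_2^\perp$ and $\Pi_{\xi_2}\not\subset\xi_1^\perp$, and that there are distinct points
$$v_1\in\Pi_{\xi_1}\cap\xi_2^\perp,\qquad v_2\in\Pi_{\xi_2}\cap\xi_1^\perp.$$
Then the line of $Z_x$ through $\xi_1$ and $\xi_2$ is contained in $\Delta_x$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:conormal}, there are lines $f_i\colon Y_i=\bP^1\to X$ with $f_i(0)=x$ and tangent direction $v_i$, along which $\xi_i$ extends to a $0$-lift. Glue them at $0$ to obtain a map $Y_1\cup Y_2\to X$, of anticanonical degree $\delta$. Let $f\colon\cY\to X$ be a miniversal deformation of this map, over an analytic germ $B$. Both lines are free, so $B$ is smooth of dimension $\delta+n-3$.

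Near the node, $\cY$ is given by $t_1t_2=\varepsilon$ with $\varepsilon\in\sO_B$, and $Y_i$ is the $t_i$-axis. There the line bundle $\omega_{\cY/B}^{-1}$ is generated by $\partial=t_1\partial_{t_1}-t_2\partial_{t_2}$. It has degree one on each $Y_i$.

Let $M$ be the reduced space of pairs $(b,\eta)$, with $\eta$ a section of $f^*\Omega^1_X\otimes\omega_{\cY/B}^{-1}$ on $\cY_b$. This bundle has Euler characteristic $3n-\delta$, so $\dim M\ge4n-3$ at every point. As base point of $M$ we take the following section on the central fiber. On $Y_i$ it is the product of $\xi_i$ with the section $(t_i+O(t_i^2))\partial$ of $\omega_{\cY/B}^{-1}|_{Y_i}$. The two pieces glue, since both vanish at the node.

\smallskip
\emph{Step 1: two coordinates of $\eta$ are divisible.} Since $v_1\ne v_2$, the map $f^*\Omega^1_X\to\Omega^1_{\cY/B}$ is surjective near the node. Choose there a frame $e_1,\dots,e_n$ of $f^*\Omega^1_X$ mapping to $dt_1,dt_2,0,\dots,0$. On $M\times_B\cY$, write the universal section as $\eta=\sum_j\eta_je_j\otimes\partial$. The natural map $f^*\Omega^1_X\otimes\omega_{\cY/B}^{-1}\to\sO_{\cY}$ sends $\eta$ to $t_1\eta_1-t_2\eta_2$. This function extends to the compact fibers, so it comes from $M$.

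There are unique convergent expansions, with coefficients in $\sO_M$,
$$\eta_1=a_0+\sum_{i>0}(a_it_1^i+a_{-i}t_2^i),\qquad \eta_2=b_0+\sum_{i>0}(b_it_1^i+b_{-i}t_2^i).$$
The coefficients of $t_1^{i+1}$ and $t_2^{i+1}$ in $t_1\eta_1-t_2\eta_2$ vanish for $i\ge0$. This means that $a_i=\varepsilon b_{i+2}$ and $b_{-i}=\varepsilon a_{-i-2}$. Hence $\eta_1=t_2\gamma_1$ and $\eta_2=t_1\gamma_2$, where
$$\gamma_1=a_{-1}+\sum_{i>0}(b_{i+1}t_1^i+a_{-i-1}t_2^i),\qquad \gamma_2=b_1+\sum_{i>0}(b_{i+1}t_1^i+a_{-i-1}t_2^i).$$

\emph{Step 2: a dimension count.} Let $N\subset M\times_B\cY$ be defined near the node by the $n$ equations
$$\gamma_1=\gamma_2=\eta_3=\dots=\eta_n=0.$$
Every point $(b,\eta,y)$ of $N$ satisfies $\eta(y)=0$. At the base point of $M$, the coefficients $a_{-1}$ and $b_1$ are nonzero multiples of $\xi_2(v_1)$ and $\xi_1(v_2)$, so they vanish. Thus the base point and the node give a point $o\in N$, and
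$$\dim_oN\ge(4n-3)+1-n=3n-2.$$

Let $N_0=N\cap\{t_1=t_2=0\}$. A point of $N_0$ is determined, up to finitely many choices, by a point $x'\in X$ and two lines through $x'$, with tangent directions $v_1',v_2'$ and $0$-lifts $\xi_1',\xi_2'$. These satisfy $\xi_2'(v_1')=\xi_1'(v_2')=0$ at $x'$.

Fix $x'=x$, and let $c_i$ be the codimension of $W_i$. Near $o$, the value of $\xi_i'$ at $x$ lies in the cone over $W_i$, which has dimension $n-c_i$. Once both values are given, $v_i'$ lies in a hyperplane of $\Pi_{\xi_i'}$, by Lemma \ref{lem:conormal} and our assumption. Since $\tau$ is finite, the $i$-th line then depends on at most $c_i-2$ parameters. So the locus $x'=x$ has dimension at most $2n-4$ at $o$, and
$$\dim_oN_0\le3n-4.$$

\emph{Step 3: passing to the limit.} Let $\lambda_1,\lambda_2\in\bC^*$. The locus $\lambda_2t_1=\lambda_1t_2$ in $N$ has dimension at least $3n-3$ at $o$, so its germ is not contained in $N_0$. Hence $o$ is a limit of points $(b,\eta,y)\in N$ with $(t_1,t_2)=(\lambda_1u,\lambda_2u)$ and $u\ne0$.

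At such a point $\varepsilon\ne0$, so $\cY_b\simeq\bP^1$, and it has degree $2$. Since $\eta(y)=0$, we may regard $\eta$ as a section of $f^*\Omega^1_X\otimes\omega_{\cY_b}^{-1}(-y)$, that is, as a $1$-lift. The value of this lift at $y$ is a nonzero multiple of
$$u^{-1}\sum_j(\partial\eta_j)(y)\,e_j(y).$$
Expanding the $\eta_j$ as in Step 1, we see that this covector tends to $\lambda_1\xi_1-\lambda_2\xi_2\ne0$. By Lemma \ref{lem:one}, and since $\Delta$ is closed, the class of the limit lies in $\Delta_x$.
\end{proof}

\begin{cor}\label{cor:degenerate}
Every component $W$ of $\Delta_x$ is contained in a hyperplane.
\end{cor}

\begin{proof}
Suppose that $W$ spans $Z_x$. Then $W$ is not linear, and $\Pi_{\xi_1}\not\subset\xi_2^\perp$ for general $\xi_1,\xi_2\in W$. If Proposition \ref{prop:secant} applied with $W_1=W_2=W$, the secant variety of $W$ would lie in $\Delta_x$. It would then equal the component $W$, and $W$ would be linear.

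Therefore the nonempty linear spaces $\Pi_{\xi_1}\cap\xi_2^\perp$ and $\Pi_{\xi_2}\cap\xi_1^\perp$ are one and the same point. So the $\Pi_\xi$ are projective lines, and two general ones meet. An irreducible family of pairwise incident lines is concurrent or coplanar. If the $\Pi_\xi$ pass through a point $v$, then $W\subset v^\perp$. If they are coplanar, the dual variety of $W$ is a line or a plane, so $W$ is linear. Both cases are excluded.
\end{proof}

\subsection{The characterizations}
We can now prove the dichotomy announced in the introduction.

\begin{thm}\label{thm:main}
Let $X$, $L$ and $s$ be as in Notation \ref{not:main}, with no assumption on the Picard number. Then at least one of the following holds.
\begin{enumerate}
\item A dense open subset of $X$ is a $\bP^j$-bundle for some $j\ge1$.
\item A component of some $P_0(d)$ sweeps out a prime divisor $D\subset Z$. It has degree $a\le3$ on the fibers of $p$. If $a\ge2$, then $d=1$ and $D$ has degree $-2$ on these curves.
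\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:divisor} we may assume $(*)$. Let $H$ be a dominating family of degree $\ell$, and let $x$ be general. If $\ell\ge2$, then (b) and Lemma \ref{lem:zero} give $\cC_x=\bP(T_xX)$, and (c) applies. So assume $\ell=1$.

We first show that every component $\cC$ of $\cC_x$ is linear. By (b) and Corollary \ref{cor:degenerate}, its dual variety lies in a hyperplane $v^\perp$, so $\cC$ is a cone with vertex $v$. We may assume $\dim\cC>0$. By (a), the normalization $K$ of $\cC$ is smooth. The general rulings of the cone lift to a dominating family of rational curves on $K$, all passing through one point over $v$. A general member of this family is very free \cite[II.3.10, II.3.11]{Kol96}, so its deformations join two general points of $K$. These deformations map to projective lines in $\cC$. Hence $\cC$ is linear.

This holds for every dominating family of lines. By (a) and (b), $\Delta_x$ is therefore the union of the annihilators $\cC^\perp$ of all these linear spaces. Choose $H$ with $\dim H_x$ minimal. Then for each component $\cC$ of its $\cC_x$, the space $\cC^\perp$ is empty or a component of $\Delta_x$. By $(*)$ we have $\dim\cC\ge1$.

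Suppose that $\cC_x$ has two components $\cC_1\ne\cC_2$. They are disjoint by (c). So Proposition \ref{prop:secant} applies to $W_i=\cC_i^\perp$, for which $\Pi_{\xi_i}=\cC_i$. It shows that $\Delta_x$ contains the join of $W_1$ and $W_2$, which is $Z_x$. This is absurd. Hence $\cC_x$ is a single linear space, and (c) gives (1).
\end{proof}

\begin{proof}[Proof of Theorem A]
The variety $X$ is uniruled of Picard number one, hence Fano. Write $L=L_0^j$, where $L_0$ is the ample generator of $\operatorname{Pic}(X)$. The hypothesis holds for $L_0$, with $k$ replaced by $jk$. Apply Theorem \ref{thm:main} to $L_0$.

In its first case, the base of the bundle is a point, because every nonzero effective divisor on $X$ is ample. So $X\simeq\bP^n$.

In its second case, $D$ is defined by a section $F$ of $S^aT_X\otimes L_0^{-b_0}$, and $b=b_0d$. Proposition \ref{prop:divisor} gives $1\le a<2b_0\le4$. If $a\le b_0$, then $X$ is $\bP^n$ or $Q_n$ by \cite[Theorems A and B]{DP13}, applied to the ample bundle $L_0^{\oplus b_0}$. Otherwise $(a,b_0,d)=(3,2,1)$. By Proposition \ref{prop:divisor}, every section of $S^{r'}T_X\otimes L_0^{-k'}$ is then divisible by $F^{\lceil k'/2\rceil}$. This gives all the assertions of (2) for $L_0$.

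By Lemma \ref{lem:PQ}, $\alpha(X,L_0)\le1$ in all cases. So $jk\le r<2k$, and $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The converse follows from Lemma \ref{lem:five} and Theorem A. For the direct statement, let $D=\{F=0\}$ be the prime divisor found above, and write $\omega_X^{-1}=L^\iota$. Let $\varphi$ be the map defined by $|L|$, and let $x$ be general, so that $\varphi$ is an immersion at $x$.

If $f$ is a line through $x$, the sections of $L$ restrict onto $H^0(\bP^1,\sO(1))$. So $f$ avoids the base locus, and $\varphi\circ f$ is a linear embedding. It follows that the line is determined by its tangent direction at $x$. Moreover $d\varphi$ embeds the sheaf $f^*T_X$ in $\sO(2)\oplus\sO(1)\oplus\dots\oplus\sO(1)$. Hence $h^0(f^*T_X(-2))=1$, and $\tau$ is an immersion at $f$. Thus each $\cC_x$ is smooth, of pure dimension $\iota-2$. By (b), every component of $D_x$ is dual to a component of some $\cC_x$.

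Let $\sD\subset T_X$ be the smallest saturated subsheaf with $F_x\in S^3\sD_x$ for general $x$. Its fiber is spanned by the duals of the components of $D_x$. Let $N$ be its rank, and write $\det\sD=L^c$. We need two observations.
\begin{enumerate}
\item[(i)] \emph{If $N<n$, then $c<\iota$.} Indeed $L^{c-\iota}$ embeds in $\Omega_X^{n-N}$, and we restrict to a general very free curve.
\item[(ii)] \emph{If $F_x$ is $\mathrm{SL}(\sD_x)$-semistable, then $3c\ge2N$.} Indeed, an invariant of degree $q>0$ that does not vanish at $F_x$ gives a nonzero section of $L^{q(3c-2N)/N}$. It is first defined where $\sD$ is a subbundle, which is the complement of a set of codimension at least two.
\end{enumerate}

Since $D$ is irreducible, all components of $D_x$ have the same degree. Suppose that $D_x$ is a union of three distinct hyperplanes. Then $\iota=2$, $N\in\{2,3\}$, and $F_x$ is semistable. By (i) and (ii), $\sD=T_X$, and $n=3$ since $X\not\simeq\bP^2$. The section in (ii) is now a nonzero constant. So at every point of $X$, the tensor $F$ is a semistable product of three vectors, and these vectors are linearly independent. They define an \'etale triple cover of $X$. The cover is trivial because $X$ is simply connected, and this contradicts the irreducibility of $D$.

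Hence $D_x$ is an irreducible cubic. Its dual is the whole variety $\cC_x$ of some family of lines, since the components of $\cC_x$ are permuted transitively by monodromy. Zak \cite[Chapter IV, Theorem 5.2]{Zak93} classified the smooth nondegenerate varieties whose dual has degree three. Those whose dual is a hypersurface are:
\begin{itemize}
\item the four Severi varieties, of dimension $2m$ in $\bP^{3m+2}$, with $m\in\{1,2,4,8\}$;
\item their projections to $\bP^{3m+1}$ from a point outside the secant variety;
\item the cubic scroll in $\bP^4$.
\end{itemize}

In the first two cases, $F_x$ is the determinant on the Jordan algebra of Hermitian $3\times3$ matrices over a composition algebra, or its restriction to the traceless matrices. Its stabilizer acts irreducibly on $\sD_x$. The stabilizer of an unstable vector lies in a proper parabolic subgroup \cite{Kem78}, so $F_x$ is semistable. By (ii), $c\ge2m+4/3$. Hence $c\ge2m+2=\iota$, and $\sD=T_X$ by (i).

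Suppose that $\cC_x$ is a Severi variety. It is then the variety of minimal rational tangents of $\LG(3,6)$, $\Gr(3,6)$, $\mathbb S_6$ or $E_7/P_7$. Mok \cite{Mok08} proved that an irreducible Hermitian symmetric space is determined, among Fano manifolds of Picard number one, by $\cC_x\subset\bP(T_xX)$ at a general point. So $X$ is one of these four varieties.

Suppose that $\cC_x$ is the projection of a Severi variety from a point $w$. The quadrics containing a Severi variety are the first polars of its secant cubic. None of them is singular at $w$, because the Hessian of that cubic is nondegenerate at $w$. So $\cC_x$ lies on no quadric. On the other hand, $\varphi(X)$ is not linear, since $h^0(X,L)\ge n+2$. Its second fundamental form at $x$ is therefore nonzero, and it vanishes on $\cC_x$. This is a contradiction.

Suppose finally that $\cC_x$ is the cubic scroll, so that $\iota=4$ and $N=5$. Its cone is parametrized by $uA(t)+wB(t)$, where $A=e_0+te_1$ and $B=e_2+te_3+t^2e_4$. The span of its tangent lines in $\wedge^2\sD_x$ contains
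$$A\wedge A',\qquad B\wedge B',\qquad A\wedge B,\qquad A\wedge B'-A'\wedge B$$
for all $t$. Differentiating the third expression, we see that it also contains $A'\wedge B$. So the span is all of $\wedge^2\sD_x$. The bracket $\wedge^2\sD\to T_X/\sD$ kills the tangent lines of $\cC_x$ \cite[Proposition 2.4]{Hwa01}, so $\sD$ is integrable. In Picard number one, a proper distribution containing $\cC_x$ is never integrable \cite[Proposition 2.2]{Hwa01}. Thus $n=5$, and $X$ is a del Pezzo fivefold with $L^5=h^0(X,L)-4\ge3$.

By Fujita's classification \cite{Fuj90}, $X$ is a cubic, an intersection of two quadrics, or the hyperplane section of $\Gr(2,5)$. In the first two cases $\cC_x$ is a smooth complete intersection surface of degree $6$ or $4$. So $X$ is the hyperplane section of $\Gr(2,5)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $-k$ be the degree of the operator, so that $2k>r$. Let $0\to\sO_X\to\sA\to T_X\to0$ be the Atiyah extension of $L$. The punctured cone is a $\bC^*$-bundle over $X$ whose tangent bundle is the pull-back of $\sA$. So the principal symbol of the operator is a nonzero section $\tilde s$ of $S^r\sA\otimes L^{-k}$.

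Regard $\tilde s$ as a twisted function on the total space $J$ of $\sA^*$. The inclusion $\sO_X\subset\sA$ gives a function $\lambda\colon J\to\bC$ with zero fiber $T^*X$. Dividing by a power of $\lambda$ only lowers $r$, so we may assume that $s=\tilde s|_{T^*X}$ is nonzero. Then $r\ge1$, because $L^{-k}$ has no nonzero section. If $n=1$, then $X\simeq\bP^1$ and $\sA\simeq\sO(1)^{\oplus2}$. So $k\deg L\le r<2k$, and $\deg L=1$.

Let $n\ge2$. By Theorem A, $L$ generates $\operatorname{Pic}(X)$. Suppose that $X\not\simeq\bP^n$. Then Theorem \ref{thm:main} provides a divisor $D$, and $a\ge2$ by Wahl's theorem. So $d=1$ and $b=2$. The cone $\hat D$ is an integral local complete intersection of codimension two in the complement of the zero section of $J$. Let $\sI$ be its ideal, and let $\xi$ be a general curve of the family sweeping out $\hat D$. We have an exact sequence
$$0\longrightarrow\sO_{\bP^1}\xrightarrow{\ d\lambda\ }\xi^*(\sI/\sI^2)\longrightarrow\sO_{\bP^1}(2)\longrightarrow0.$$

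We claim that it does not split. It is induced, through the conormal map of $\hat D\subset T^*X$, by the Kodaira--Spencer class of $\lambda$ in $H^1(T^*X,T_{T^*X})$. If $g_{ij}$ are transition functions of $L$, the fibers of $\lambda$ are glued from cotangent bundles by the translations by $\lambda\,d\log g_{ij}$. So, up to a nonzero constant, $\omega$ identifies this class with the pull-back of $c_1(L)\in H^1(X,\Omega^1_X)$. Since $b=2$, the first arrow in \eqref{eq:char} is an isomorphism, and $\omega$ identifies the conormal map with $d\xi$. The class of the sequence is therefore a nonzero multiple of $\xi^*c_1(L)\in H^1(\bP^1,\Omega^1_{\bP^1})$, which proves the claim.

Hence $\xi^*(\sI/\sI^2)\simeq\sO(1)^{\oplus2}$. Let $\mu$ be the order of $\tilde s$ along $\hat D$. The leading form of $\tilde s$ restricts to a nonzero section of $S^\mu(\sO(1)^{\oplus2})\otimes\sO(-k)$, so $\mu\ge k$. Then $s$ vanishes to order at least $k$ along $D$, and $r\ge ak\ge2k$. This is a contradiction.
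\end{proof}

\end{document}
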